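# On the strength of designs attached to the Clifford group

Claude

*Autonomous unpublished manuscript*

We determine, in all sufficiently large dimensions, the largest strength of a design formed by one orbit of the Clifford group. For qubits it is 7, which answers a question of Zhu, Kueng, Grassl and Gross for all but finitely many numbers of qubits. We also find the sharp exponent for the number of orbits needed to form a $t$-design.

**Contents.** 1. Introduction. 2. Notation. 3. Codes and invariants. 4. Harmonic polynomials attached to primitive codes. 5. Values of flat harmonic polynomials. 6. Designs formed by one orbit. 7. Designs formed by several orbits.

## 1. Introduction

The Clifford groups have remarkably few invariants of low degree, so their orbits are a natural source of designs. For a prime $p$, the Clifford group acting on $\mathbb C^{p^n}$ is, modulo scalars, an extension of $\mathrm{Sp}_{2n}(\mathbb F_p)$ by $\mathbb F_p^{2n}$. It is thus a finite counterpart of the Jacobi group. For $p=2$ each of its orbits is a complex projective 3-design, by work of Kueng and Gross [KG], Webb [We] and Zhu [Zh].

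Particular orbits do better. Zhu, Kueng, Grassl and Gross [ZKGG] constructed orbits which are 4-designs. They conjectured that these are automatically 5-designs, and Bannai, Oura and Zhao [BOZ] proved this. Among the open problems of [ZKGG] are the following two. *Does some orbit form a $t$-design with $t>5$? What is the largest such $t$?* For one qubit the answer is 7. As far as we know, the best result for general $n$ has remained $t=5$.

The other Clifford groups raise the same questions. Sidelnikov [Si] showed that the orbits of the real Clifford group are spherical 7-designs. A zero of its harmonic invariant of degree 8 gives a spherical 11-design; see Nebe, Rains and Sloane [NRS]. For odd $p$ all orbits are projective 2-designs, and Gross, Nezami and Walter [GNW] found orbits which are 3-designs when $p=3$.

Each of these improvements comes from solving one real equation, for which the intermediate value theorem suffices. To go further one needs a common real zero of several harmonic polynomials, and in general no such zero need exist.

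**Designs from one orbit:** Our first result is the following.

**Theorem 1.1.** *For all sufficiently large $n$:*

1. *some orbit of the $n$-qubit Clifford group is a complex projective $7$-design;*
2. *some orbit of the real Clifford group in $\mathbb R^{2^n}$ is a spherical $15$-design;*
3. *for a fixed odd prime $p$, some orbit of the Clifford group in $\mathbb C^{p^n}$ is a complex projective $5$-design.*

*The numbers $7$, $15$ and $5$ cannot be increased for any $n$.*

The full version, Theorem 6.1, also shows that such orbits are abundant. A typical unit vector lies within $O(p^{-n/2})$ of one of them.

**Designs from several orbits:** It was shown in [GNW] that a weighted $t$-design can be formed from a number of orbits which does not depend on $n$. That bound comes from the dimension of the space of invariants and has size $p^{(1/2+o(1))t^2}$. We show that the correct exponent is four times smaller.

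**Theorem 1.2.** *Let $\delta>0$. If $t$ is large and $n$ is large in terms of $t$, then the least number of Clifford orbits supporting a weighted projective $t$-design lies between $p^{(1/8-\delta)t^2}$ and $p^{(1/8+\delta)t^2}$.*

Constructing designs from zeros of harmonic invariants is classical, and so is the squaring argument which limits their strength; see Goethals and Seidel [GS] and Bannai [Ba]. Our contribution is the existence part.

The invariants are weight enumerators of self-dual codes, by Runge [Ru], [NRS] and [GNW]. We show that the enumerator of an indecomposable code has small operator norm under every splitting of its tensor factors into two groups. Conditions of this kind underlie the central limit theorems of Nualart and Peccati [NP] and of Peccati and Tudor [PT]. They also force the gradients to have nearly constant inner products, as in Nualart and Ortiz-Latorre [NO], and related regularity results for the densities are due to Herry, Malicet and Poly [HMP]. We prove directly that the invariants are nearly affine along their gradients, and then obtain exact solutions from Brouwer's theorem. Topological arguments were used to produce exact designs by Bondarenko, Radchenko and Viazovska [BRV]. For Theorem 1.2 we also thin out a product cubature formula with a linear code, following Kuperberg [Ku].

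**What remains open:** Our existence proof needs $n$ to be large. The threshold in Theorem 1.1 is effective, but we have not computed it. For each family this leaves finitely many $n$ undecided, and for those we prove only the upper bound.

**Plan of the sections:** Section 2 fixes notation, and section 3 describes the invariants by codes. Section 4 constructs harmonic generators with small operator norms, and section 5 shows that these generators take prescribed values simultaneously. The two main theorems are proved in sections 6 and 7.

## 2. Notation

We treat all the families together, with the following conventions.

- $p$ is a fixed prime, $d=p^n$, and vectors $z=(z_v)$ have coordinates indexed by $v\in\mathbb F_p^n$.
- In the *complex case*, $V=\mathbb C^d$ and $G_n\subset U(d)$ is the Clifford group, including all unitary scalars. In the *real case*, $p=2$, $V=\mathbb R^d$ and $G_n$ is the real Clifford group of [NRS].
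- We regard $V$ as a Euclidean space of real dimension $D$, with Laplacian $\Delta$. A polynomial is a complex-valued polynomial in the real coordinates.
- $S\subset V$ is the sphere of radius $\sqrt D$, and $\int_S$ refers to its uniform probability measure.
- $t_0=4$ if $p=2$, and $t_0=3$ if $p$ is odd.
- The orbits of $\psi_1,\dots,\psi_N\in S$, with positive weights $w_j$ of sum one, form a *$t$-design* if
$$\sum_j w_jf(\psi_j)=\int_S f \tag{2.1}$$
for every $G_n$-invariant homogeneous polynomial $f$ of degree $2t$. By averaging over $G_n$, this is the usual notion of a weighted projective $t$-design. In the real case it means a weighted spherical $(2t+1)$-design, because $-1\in G_n$. Multiplying by $|z|^2$ shows that a $t$-design is a $(t-1)$-design.
- A homogeneous polynomial $f$ of degree $k$ has a symmetric $k$-tensor $A_f$ with $f(x)=A_f(x,\dots,x)$. We put $\langle f,g\rangle=k!\langle A_f,A_g\rangle_{\mathrm{HS}}$ and write $\|f\|$ for the associated norm. Different degrees are declared orthogonal. This is the Fischer inner product, for which multiplication by $|x|^2$ is adjoint to $\Delta$.
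- $\|f\|_\flat$ is the maximum, over $0<j<k$, of the operator norm of $A_f$ viewed as a map from $j$-tensors to $(k-j)$-tensors. It is a norm, and $\|f\|_\flat\le\|f\|$. Informally, $f$ is *flat* when $\|f\|_\flat$ is small.
- Implied constants may depend on $p$ and on the degrees involved, but never on $n$.

## 3. Codes and invariants

This section recalls the invariants of $G_n$ and records the properties of codes that we need.

**Definition 3.1.** In the real case, a *code* of length $k$ is a self-dual subspace $C\subset\mathbb F_2^k$.

In the complex case, a code consists of signs $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$ and a subspace $C\subset\mathbb F_p^k$ of dimension $k/2$ which contains $\mathbf 1=(1,\dots,1)$ and on which $\sum_i\epsilon_ix_i^2$ vanishes. This sum is taken modulo $p$ if $p$ is odd, and modulo $4$ with $x_i\in\{0,1\}$ if $p=2$. Such a subspace is self-dual for the form $\sum_i\epsilon_ix_iy_i$.

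A code is *balanced* if $\sum_i\epsilon_i=0$. In the real case all codes count as balanced. Two codes are *equivalent* if they differ by a permutation of the coordinates together with their signs.

To a code we attach the polynomial
$$f_C(z)=\sum_{(v_1,\dots,v_k)\in C\otimes\mathbb F_p^n}\ \prod_{i=1}^k z_{v_i}^{(\epsilon_i)},$$
where $z^{(+1)}=z$ and $z^{(-1)}=\bar z$. In the real case the signs are omitted.

**Theorem 3.2** ([NRS, Theorem 4.9] in the real case; [GNW, §4, Theorem 4.3] in the complex case). *For every $n$, the polynomial $f_C$ of a balanced code is $G_n$-invariant. If $n\ge t-1$, the polynomials of the balanced codes of length $2t$ span the homogeneous invariants of degree $2t$.*

In [GNW] the result is stated for the commutant of the $t$-th tensor power of $G_n$. It implies the form above, since an invariant of degree $2t$ has bidegree $(t,t)$. It can therefore be written as $\langle z^{\otimes t},Az^{\otimes t}\rangle$, and $A$ may be averaged over $G_n$.

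There are $\prod_{j=1}^{t-1}(2^j+1)$ binary self-dual codes of length $2t$. In the complex case there are $\prod_{j=0}^{t-2}(p^j+1)$ codes with a given balanced choice of signs [GNW]. For odd $p$, a nondegenerate quadratic space of dimension $2t$ has at most $\prod_{j=0}^{t-1}(p^j+1)$ totally isotropic subspaces of dimension $t$. Allowing for all choices of signs, we obtain in every case
$$\#\{\text{codes of length }k\}\le p^{k^2/8+2k}. \tag{3.1}$$

For a set $I$ of coordinates, let $C_I$ be the subspace of words of $C$ supported on $I$. We call $C$ *decomposable* if $C=C_I\oplus C_J$ for a partition of the coordinates into nonempty sets $I,J$. In that case $C_I$ and $C_J$ are codes, and $f_C=f_{C_I}f_{C_J}$. A code of length two has $f_C=|z|^2$. An indecomposable code of length greater than two will be called *primitive*.

**Lemma 3.3.** *A primitive code has no word of weight one or two, and its length is at least $2t_0$. There is a balanced primitive code of length $2t_0$.*

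*Proof.* A word of weight one is not orthogonal to itself. If $c\in C$ has weight two, then the restriction of any word of $C$ to the support of $c$ is orthogonal to $c$, and hence is a multiple of $c$. So a code of length two splits off.

Let $p=2$. A generator matrix of a primitive code is also a parity check matrix, so its columns are distinct. We may take $\mathbf 1$ as its first row. Thus $k\le2^{k/2-1}$, which forces $k\ge8$. The extended Hamming code of length 8 is primitive. In the complex case we make it balanced by placing the negative signs on the support of a word of weight four.

Let $p$ be odd. In length four, the condition $\mathbf 1\in C$ forces the signs to be balanced. There are then exactly two codes, and both are sums of codes of length two. In length six with balanced signs there are $2(p+1)$ codes. A decomposable one is a sum of three codes of length two, and there are only six of those. ∎

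Let $\mathcal A_k$ be the span of the $f_C$ over all codes of length $k$, balanced or not, with $\mathcal A_0=\mathbb C$. Direct sums of codes make $\bigoplus_k\mathcal A_k$ a graded algebra.

**Lemma 3.4.** *We have $\Delta\mathcal A_k\subset\mathcal A_{k-2}$. If $C$ is primitive, then $\Delta f_C$ is a sum of $O(1)$ polynomials $f_{C'}$, with $C'$ of length $k-2$.*

*Proof.* Up to an absolute constant, $\Delta f_C$ is a sum over pairs of coordinates $i,j$, taken of opposite signs in the complex case. The term for such a pair is obtained by imposing $v_i=v_j$ and deleting these two factors.

Let $C'$ be obtained from $\{x\in C:x_i=x_j\}$ by deleting the two coordinates. The condition $x_i=x_j$ says that $x$ is orthogonal to the isotropic vector $e_i+e_j$. It follows that $C'$ has dimension $k/2-1$ and is a code. The term equals $d\,f_{C'}$ if $e_i+e_j\in C$, and $f_{C'}$ otherwise. By Lemma 3.3 the first case does not occur for primitive $C$. ∎

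## 4. Harmonic polynomials attached to primitive codes

Our goal here is the following description of generators for the algebra $\bigoplus_k\mathcal A_k$.

**Proposition 4.1.** *Fix $T$. For all large $n$ there are real homogeneous harmonic polynomials $P_1,\dots,P_M$ on $V$, of degrees $2t_0\le k_1\le\dots\le k_M\le T$, with the following properties.*

1. *The number of $P_i$ of degree $k$ is the number of equivalence classes of primitive codes of length $k$. In particular $M$ and the $k_i$ do not depend on $n$.*
2. *$\langle P_i,P_j\rangle=\delta_{ij}$ and $\|P_i\|_\flat=O(d^{-1/2})$.*
3. *For $k\le T$, every element of $\mathcal A_k$ agrees on $S$ with a linear combination of products $\prod_iP_i^{\alpha_i}$ with $\sum_i\alpha_ik_i\le k$.*

We first estimate the polynomials $f_C$ themselves. The second computation below is familiar from the entanglement of stabilizer states [FC].

**Lemma 4.2.** *Let $C$ run over representatives of the equivalence classes of codes of length $k$. As $n\to\infty$, the Gram matrix of the polynomials $d^{-k/4}f_C$ tends to a diagonal matrix with positive diagonal entries. If $C$ is primitive, then $\|d^{-k/4}f_C\|_\flat=O(d^{-1/2})$.*

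*Proof.* The tensor of $f_C$ is the symmetrization of
$$B_C=\sum_{(v_1,\dots,v_k)\in C\otimes\mathbb F_p^n}z_{v_1}^{(\epsilon_1)}\otimes\dots\otimes z_{v_k}^{(\epsilon_k)}.$$
The linear forms $z_v$, together with the $\bar z_v$ in the complex case, are mutually orthogonal. They have a common squared norm $\nu\in\{1,2\}$. Hence
$$\langle f_C,f_{C'}\rangle=\nu^k\sum_\pi d^{\dim(C\cap\pi C')},$$
where $\pi$ runs over the permutations that match the signs. The exponent is $k/2$ if $C=\pi C'$, and at most $k/2-1$ otherwise. This gives the first claim.

Now partition the coordinates into nonempty sets $I,J$. In orthonormal bases, the corresponding matrix of $\nu^{-k/2}B_C$ consists of all-one blocks of size $|C_I|^n\times|C_J|^n$ lying in disjoint rows and columns. Its operator norm is therefore $d^{(\dim C_I+\dim C_J)/2}$.

If $C$ is primitive, then $\dim C_I+\dim C_J\le k/2-1$, and this norm is at most $d^{k/4-1/2}$. The bound holds for every partition, so it survives symmetrization. ∎

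*Proof of Proposition 4.1.* For $g$ homogeneous of degree $k-2$ we have
$$\Delta(|x|^2g)=(2D+4k-8)g+|x|^2\Delta g.$$
Consequently
$$\big\||x|^2g\big\|^2=\langle g,\Delta(|x|^2g)\rangle\ge2D\|g\|^2. \tag{4.1}$$
The map $g\mapsto\Delta(|x|^2g)$ is thus injective. By Lemma 3.4 it is a bijection of $\mathcal A_{k-2}$.

Let $C$ be primitive of length $k$. Choose $g\in\mathcal A_{k-2}$ with $\Delta(|x|^2g)=\Delta f_C$, so that $h_C=f_C-|x|^2g$ is harmonic. By (4.1),
$$\big\||x|^2g\big\|^2=\langle g,\Delta f_C\rangle\le(2D)^{-1/2}\big\||x|^2g\big\|\,\|\Delta f_C\|.$$
Lemmas 3.4 and 4.2 give $\|\Delta f_C\|=O(d^{(k-2)/4})$. Hence $\|f_C-h_C\|=O(d^{k/4-1})$, and both conclusions of Lemma 4.2 hold for the polynomials $d^{-k/4}h_C$.

Reversing the signs of a code conjugates $h_C$. So the span of the $h_C$ of degree $k$ has a real orthonormal basis, and we take these bases for the $P_i$. By the statement on Gram matrices, each $P_i$ is a combination of the $d^{-k/4}h_C$ with bounded coefficients. This proves (1) and (2).

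Part (3) follows by induction on $k$. If $C$ is decomposable, then $f_C$ is a product of two polynomials of shorter codes. If $C$ is primitive, then $f_C\in h_C+|x|^2\mathcal A_{k-2}$. Finally, $|x|^2$ is constant on $S$. ∎

## 5. Values of flat harmonic polynomials

We keep $T$ fixed and write $P=(P_1,\dots,P_M):V\to\mathbb R^M$. The next proposition uses only that the $P_i$ are harmonic, orthonormal and flat, and that $D\to\infty$.

**Proposition 5.1.**

1. *As $n\to\infty$, each moment $\int_S\prod_iP_i^{\alpha_i}$ tends to the corresponding moment of the standard Gaussian measure on $\mathbb R^M$.*
2. *Given $R>0$ and $0<\eta<1$, there is $K$ such that the following holds for all large $n$. For every $\psi\in S$ outside a set of measure at most $\eta$, the image under $P$ of $\{\psi'\in S:|\psi'-\psi|\le K\}$ contains the ball $\{y\in\mathbb R^M:|y|\le R\}$.*

Write $A_i$ for the tensor of $P_i$, and put $\varepsilon=\max_i\|P_i\|_\flat$. Then $\varepsilon\to0$ and $\|A_i\|_{\mathrm{HS}}\le1$.

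A *diagram* is a finite multigraph with one of the tensors $A_i$ at each vertex, the degree of that vertex being $k_i$. Its *value* is the number obtained by contracting the tensors along all edges. The value is multiplicative over connected components.

**Lemma 5.2.** *A diagram with a loop has value zero. Every diagram has absolute value at most $1$. A diagram which has a connected component with at least three vertices has absolute value at most $\varepsilon$.*

*Proof.* Since $P_i$ is harmonic, every trace of $A_i$ vanishes. This deals with loops.

Suppose there are no loops, and order the vertices. Regard each tensor as an operator from the edges joining it to earlier vertices to the edges joining it to later vertices. The value is the composition of these operators, each tensored with an identity. Every factor has operator norm at most its Hilbert–Schmidt norm, hence at most $1$.

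A component with at least three vertices contains a vertex $b$ with two distinct neighbours $a,c$. Choose the order so that $a<b<c$. The factor at $b$ then has both an incoming and an outgoing edge, so its norm is at most $\varepsilon$. ∎

*Proof of Proposition 5.1.* Let $x$ be a standard Gaussian vector in $V$. Wick's formula expresses $\mathbb E\prod_iP_i(x)^{\alpha_i}$ as a sum of $O(1)$ diagrams, one for each pairing of the occurrences of $x$.

By Lemma 5.2, up to an error $O(\varepsilon)$ we may keep only the loopless diagrams in which every component has two vertices. For a given pair of vertices carrying $A_i$ and $A_j$, the sum over the ways of joining them is $\langle P_i,P_j\rangle=\delta_{ij}$. What remains is Wick's formula for independent standard Gaussians.

The direction of $x$ is uniform and independent of $|x|$, and every moment of $|x|/\sqrt D$ tends to $1$. By homogeneity, (1) follows.

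For (2), define for $s\in\mathbb R^M$
$$x(s)=x+\sum_{j=1}^M\frac{s_j}{k_j}\nabla P_j(x).$$
Each $P_i(x(s))$ is a polynomial in $s$ of degree at most $T$, with constant term $P_i(x)$. We examine its other coefficients.

The coefficient of $s_j$ is $Y_{ij}=k_j^{-1}\nabla P_i(x)\cdot\nabla P_j(x)$. Gaussian integration by parts gives
$$\mathbb E\,Y_{ij}=k_j^{-1}\,\mathbb E\big[P_i\,(x\cdot\nabla P_j-\Delta P_j)\big]=\delta_{ij}.$$
Up to a constant, $Y_{ij}$ consists of $A_i$ and $A_j$ joined by one edge, with $x$ in all remaining slots. In Wick's formula for its variance, only the pairings that connect the two copies survive. These give connected diagrams with four vertices. Thus $\operatorname{Var}Y_{ij}=O(\varepsilon)$.

A coefficient of order $m\ge2$ is a constant multiple of
$$Y=A_i\big(\nabla P_{j_1}(x),\dots,\nabla P_{j_m}(x),x,\dots,x\big).$$
Here $A_i$ is joined to each of $A_{j_1},\dots,A_{j_m}$, so these tensors form a connected graph with $m+1\ge3$ vertices. Every diagram in Wick's formula for $\mathbb E\,Y^2$ contains this graph. Hence $\mathbb E\,Y^2=O(\varepsilon)$.

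It follows that, for each fixed $\rho$,
$$\sup_{|s|\le\rho}\big|P(x(s))-P(x)-s\big|\longrightarrow0\quad\text{in probability.} \tag{5.1}$$

We have $\mathbb E|P(x)|^2=M$ and $\mathbb E|\nabla P_j(x)|^2=k_j$. So there is $R_0$, independent of $n$, such that with probability at least $1-\eta/2$,
$$|P(x)|\le R_0\quad\text{and}\quad|x(s)-x|\le R_0|s|\ \text{ for all } s.$$
Put $\rho=R+R_0+1$. Since $|x|/\sqrt D\to1$ in probability, the same holds for $|x(s)|/\sqrt D$, uniformly in $|s|\le\rho$. Define
$$\psi(s)=\sqrt D\,\frac{x(s)}{|x(s)|}\in S.$$
By homogeneity and (5.1), for large $n$ the following hold with probability at least $1-\eta$. The bounds involving $R_0$ are valid, $|x(s)|\ge\sqrt D/2$ for $|s|\le\rho$, and
$$\big|P(\psi(s))-P(x)-s\big|\le1\qquad(|s|\le\rho).$$

Fix such an $x$, and let $|y|\le R$. The continuous map $s\mapsto s+y-P(\psi(s))$ sends the ball $|s|\le\rho$ into itself. By Brouwer's theorem it has a fixed point $s$, and there $P(\psi(s))=y$. Moreover,
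$$|\psi(s)-\psi(0)|\le\frac{2\sqrt D\,|x(s)-x|}{|x|}\le4R_0\rho.$$
Since $\psi(0)$ is uniformly distributed on $S$, part (2) holds with $K=4R_0\rho$. ∎

## 6. Designs formed by one orbit

We can now prove our first main result. Since $2t_0-1$ equals $7$ for $p=2$ and $5$ for odd $p$, it contains Theorem 1.1.

**Theorem 6.1.**

1. *For no $n\ge1$ is an orbit of $G_n$ a $2t_0$-design.*
2. *For all large $n$, some orbit of $G_n$ is a $(2t_0-1)$-design.*
3. *For every $0<\eta<1$ there is $K$ such that, for all large $n$, every unit vector outside a set of measure at most $\eta$ lies within $Kd^{-1/2}$ of a unit vector whose orbit is a $(2t_0-1)$-design.*

*Proof.* Let $C$ be a balanced primitive code of length $k=2t_0$, as in Lemma 3.3. Fix $e\ne0$ in $\mathbb F_p^n$, and evaluate $f_C$ at the real unit vector with $z_0=\sqrt{1-b^2}$, $z_e=b$ and all other coordinates zero. As $C$ has no word of weight one or two, the value is $1-\tfrac k2b^2+O(b^3)$. So $\operatorname{Re}f_C$ is not constant on the sphere.

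Subtracting a multiple of $|z|^k$ from $\operatorname{Re}f_C$, we obtain a nonzero real invariant $f$ of degree $2t_0$ with $\int_Sf=0$. If the orbit of $\psi$ were a $2t_0$-design, then (2.1) would give both $f(\psi)=0$ and $f(\psi)^2=\int_Sf^2>0$. This proves (1).

Now apply Proposition 4.1 with $T=4t_0-2$. Every $P_i$ has degree at least $2t_0$, so a product of total degree at most $T$ has at most one factor. By Theorem 3.2, every homogeneous invariant $f$ of degree $T$ therefore has the form
$$f=c+\sum_ic_iP_i\quad\text{on }S.$$
The $P_i$ are harmonic of positive degree, so $c=\int_Sf$. Thus the orbit of any $\psi\in S$ with $P(\psi)=0$ is a $(2t_0-1)$-design.

Proposition 5.1(2), applied to the value $y=0$, gives (2). After rescaling $S$ to the unit sphere it also gives (3). ∎

**Remark 6.2.** By Pless's classification [Pl], the primitive binary self-dual codes of length at most 14 are $e_8$, $d_{12}^+$ and $(e_7^2)^+$. In the real case, therefore, the equations solved above are the three given by the harmonic invariants of degrees 8, 12 and 14.

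## 7. Designs formed by several orbits

Let $N_n(t)$ be the least number of orbits of $G_n$ which, with suitable positive weights, form a $t$-design. The following statement includes Theorem 1.2 and covers the real case as well.

**Theorem 7.1.** *For every $\delta>0$ there is $t_1$ such that, for all $t\ge t_1$ and all $n$ large in terms of $t$,*
$$p^{(1/8-\delta)t^2}\le N_n(t)\le p^{(1/8+\delta)t^2}.$$

Proposition 5.1 reduces the upper bound to a cubature problem for the Gaussian measure, which we solve first. Put $T=2t$ with $t\ge t_0$. Introduce variables $X_1,\dots,X_M$, and assign to them the degrees $k_1\le\dots\le k_M$ of Proposition 4.1. Degrees of polynomials in the $X_i$ are always understood with these weights.

There are at most $2^b$ sequences of positive integers with sum at most $b$. By (3.1), it follows that
$$\#\{\text{monomials of degree}\le b\text{ in the variables of degree}\le a\}\le p^{ab/8+3b}. \tag{7.1}$$
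Let $\mathcal M_i$ be the set of monomials in $X_1,\dots,X_i$ of degree at most $T-k_i$, and put $\mathcal M=\bigcup_i\mathcal M_i$. This set is closed under taking divisors. Since $a(T-a)\le T^2/4$, we have
$$|\mathcal M|\le T\,p^{T^2/32+3T}. \tag{7.2}$$

By a *formula* we mean a finite list of nodes with positive weights of sum one. It is *exact in degree $b$* if it integrates all polynomials of degree at most $b$ correctly against the standard Gaussian measure.

**Lemma 7.2.** *Fix an integer $r\ge2$. There is a formula on $\mathbb R^M$ which is exact in degree $T$ and on whose nodes the monomials in $\mathcal M$ are linearly independent. It has at most $p^{T^2/32+T^2/(4r)+cT}$ nodes, where $c$ depends only on $p$ and $r$.*

*Proof.* Call a variable *light* if its degree is at most $T/r$, and *heavy* otherwise. A monomial of degree at most $T$ has fewer than $r$ heavy factors, counted with multiplicity.

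*The light variables.* Tchakaloff's theorem, in the form given in [BT], states that the integrals of finitely many integrable functions, one of which is the constant $1$, are reproduced by a formula with at most as many nodes as there are functions. By (7.1) we obtain a formula $\Omega_0$ in the light variables which is exact in degree $2T$ and has at most $p^{T^2/(4r)+6T}$ nodes. A nonzero real polynomial of degree at most $T$ in these variables cannot vanish on $\Omega_0$, since its square has positive integral.

*One heavy variable.* There are a prime $q$ and a function $\phi:\mathbb F_q\to\mathbb R$, depending only on $r$, such that $\phi$ takes $r$ distinct values and its first $r$ moments under the uniform measure are Gaussian.

To see this, start from the Gauss–Hermite formula with $r$ nodes. The derivative of its first $r$ moments with respect to the nodes is a Vandermonde matrix times invertible diagonal matrices. By the implicit function theorem, we may replace the weights by nearby multiples of $1/q$ of sum one, for a large prime $q$, and move the nodes slightly to restore the moments.

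*All heavy variables.* Let $H$ be the set of heavy indices. Let $\Xi$ be the set of $\xi\in\mathbb F_q^H$ for which $\prod_{\xi_i\ne0}X_i$ belongs to $\mathcal M$. Then $|\Xi|\le q^r|\mathcal M|$. Choose $L$ minimal with $q^L\ge4|\Xi|$.

For $i\in H$, in increasing order, choose a linear form $\ell_i$ on $\mathbb F_q^L$ at random. The choice is uniform among the forms which differ from $\sum_{j<i}\xi_j\ell_j$ for every $\xi\in\Xi$ supported on indices less than $i$. At each step at least half of all forms are available.

If a set of heavy variables has total degree at most $T$, then the corresponding forms are linearly independent. Indeed, a relation would express the last form involved in a forbidden way. So the nodes
$$\big(\phi(\ell_i(u))\big)_{i\in H},\qquad u\in\mathbb F_q^L,$$
with equal weights, give a formula in the heavy variables which is exact in degree $T$.

Call $\xi\in\Xi$ *isolated* if $\sum_i\xi_i\ell_i\ne\sum_i\xi_i'\ell_i$ for all other $\xi'\in\Xi$. For a given pair $\xi\ne\xi'$, equality has probability at most $2q^{-L}$, as one sees by conditioning on the forms before the last index where they differ. Thus each $\xi$ is isolated with probability at least $1/2$. By the union bound, there are $\lfloor\log_2|\Xi|\rfloor+1$ choices of the forms such that every $\xi$ is isolated in at least one of them. Let $\Omega_1$ be the average of the corresponding formulas.

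Suppose that a combination $g$ of the purely heavy monomials in $\mathcal M$ vanishes on $\Omega_1$. The function $\tilde g(y)=g\big((\phi(y_i))_{i\in H}\big)$ on $\mathbb F_q^H$ has Fourier support in $\Xi$. For a choice of forms in which $\xi$ is isolated, the Fourier coefficient of $\tilde g$ at $\xi$ is also a Fourier coefficient of the zero function $u\mapsto\tilde g\big((\ell_i(u))_i\big)$. Hence $\tilde g=0$. Every exponent in $g$ is less than $r$, and $\phi$ takes $r$ values, so $g=0$.

*The product formula.* The formula $\Omega_0\times\Omega_1$ is exact in degree $T$. Each element of $\mathcal M$ is a light monomial of degree at most $T$ times a heavy monomial in $\mathcal M$. The two independence statements above therefore show that $\mathcal M$ is linearly independent on the product. The number of nodes is at most
$$p^{T^2/(4r)+6T}\cdot\big(\log_2|\Xi|+1\big)\cdot4q|\Xi|,$$
and (7.2) gives the stated bound. ∎

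*Proof of Theorem 7.1.* Choose $r$ with $1/r<\delta/2$. Let $\omega_1,\dots,\omega_N$ be the nodes and $w_1,\dots,w_N$ the weights given by Lemma 7.2. For large $t$ we have $N\le p^{(1/8+\delta)t^2}$. Neither the nodes nor the weights depend on $n$.

Keeping the weights fixed, consider the map
$$\Phi(y_1,\dots,y_N)=\Big(\sum_jw_j\,m(y_j)\Big)_m,$$
where $m$ runs over the nonconstant monomials of degree at most $T$. Its differential at $(\omega_1,\dots,\omega_N)$ is surjective. Otherwise some nonconstant polynomial $g$ of degree at most $T$ would have zero gradient at every $\omega_j$. If $X_i$ is the last variable occurring in $g$, then $\partial g/\partial X_i$ is a nonzero combination of monomials in $\mathcal M_i$ vanishing at all the nodes. This contradicts Lemma 7.2.

So every moment vector sufficiently close to the Gaussian one equals $\Phi(y_1,\dots,y_N)$ for some $y_j$ with $|y_j-\omega_j|\le1$. By Proposition 5.1(1), this applies for large $n$ to the moments $\int_Sm(P)$. The $y_j$ lie in a ball independent of $n$, so Proposition 5.1(2) provides $\psi_j\in S$ with $P(\psi_j)=y_j$. Therefore
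$$\sum_jw_j\,m(P(\psi_j))=\int_Sm(P)$$
for every monomial $m$ of degree at most $T$. By Theorem 3.2 and Proposition 4.1(3), the orbits of the $\psi_j$ form a $t$-design. This proves the upper bound.

For the lower bound, let the orbits of $\psi_1,\dots,\psi_N$ form a $t$-design, and put $s=\lfloor t/2\rfloor$. If a homogeneous invariant $f$ of degree $2s$ vanishes at every $\psi_j$, then (2.1) gives $\int_S|f|^2=0$. So $N$ is at least the dimension of the space of such invariants.

By Theorem 3.2 and Lemma 4.2, for large $n$ this dimension is at least the number of equivalence classes of balanced codes of length $2s$. By the counts in section 3, that number is at least
$$\frac{p^{(s-1)(s-2)/2}}{(2s)!},$$
which exceeds $p^{(1/8-\delta)t^2}$ for large $t$. ∎
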